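\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\UP}{\textsc{Upward Planarity}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\indeg}{\mathrm{indeg}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\title{Upward Planarity Parameterized by the Bidimensionality of Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Upward planarity of a directed acyclic graph with $n$ vertices, $\sigma$ sources and treewidth $\tw$ is known to be decidable in time $2^{O(\sigma)}n^2\log^3 n$, and in time $n^{O(\tw)}$. We strengthen both results with one algorithm. Call a vertex set a \emph{pocket} if it contains a source and a sink and has at most two neighbors, and let $\beta$ be the side length of a largest grid minor with a pocket in every branch set. Our algorithm runs in time $2^{O(\min\{\beta\log\sigma,\sqrt\sigma\})}n^2\log^3 n$. The parameter $\beta$ is at most the treewidth, equals $1$ for triconnected graphs, and is $O(\sqrt\gamma)$ if the sources lie on $\gamma$ faces. Under the Exponential Time Hypothesis, the exponent is optimal over the whole range of $\beta$, and so is the known quadratic exponent for treedepth.
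\end{abstract}

\section{Introduction}

\UP\ asks whether a directed acyclic graph (DAG) can be drawn without crossings so that every edge rises monotonically from its tail to its head. The problem is NP-complete~\cite{GT}. It is solvable in polynomial time for triconnected DAGs~\cite{BDLM}, for DAGs with one source~\cite{BDMT,HL}, and for outerplanar and series-parallel DAGs~\cite{CDF2,DGL,Pap}.

Chaplick, Di Giacomo, Frati, Ganian, Raftopoulou and Simonov~\cite{CDF} extended several of these results. For a DAG with $n$ vertices, $\sigma$ sources, treewidth $\tw$ and treedepth $\td$, they obtained the running times
\[
2^{O(\sigma)}n^2\log^3 n,\qquad n^{O(\tw)},\qquad 2^{O(\td^2)}n^2 .
\]
Jansen et al.~\cite{JKK} then proved W[1]-hardness for treewidth, and excluded time $f(\tw)\,n^{o(\tw)}$ under the Exponential Time Hypothesis (ETH). None of the three algorithms is efficient on graphs that have both many sources and large treewidth, although such graphs are easy when they are triconnected.

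\paragraph{Contribution.}
We identify one parameter that explains all of these tractable cases. A \emph{pocket} of a DAG $G$ is a set of vertices that contains a source and a sink of $G$ and has at most two neighbors outside itself. The \emph{pocket dimension} $\beta=\beta(G)$ is the largest $k$ such that the underlying graph has a $k\times k$ grid minor in which every branch set includes a pocket. Asking only for a source in every branch set would give the \emph{bidimensionality} of the set of sources, in the sense of Thilikos and Wiederrecht (see~\cite{GPW,PTW}). The pocket dimension is never larger, and it can be much smaller.

Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm for \UP\ with running time
\[
2^{O(\min\{\beta\log\sigma,\ \sqrt\sigma\})}\cdot n^2\log^3 n .
\]
It needs neither the value of $\beta$ nor a decomposition as input. The essential part is the bound $\sigma^{O(\beta)}n^2\log^3 n$; the second term of the minimum follows from our reduction by a standard separator argument. The theorem improves the first bound of~\cite{CDF} and replaces the second by $\sigma^{O(\tw)}n^2\log^3n$. The same algorithm also runs in time $2^{O(\beta\cdot\td)}n^2$, which refines the third. Moreover, it is polynomial whenever the sources lie on a bounded number of faces of some planar embedding. To our knowledge, this was not known even for one face.

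We match these bounds under ETH (Theorem~\ref{thm:lower}). The exponent $\min\{\beta\log\sigma,\sqrt\sigma\}$ is optimal for every regular growth rate of $\beta$ in terms of $\sigma$. The exponent $\td^2$ of~\cite{CDF} is optimal as well. The same reduction gives NP-hardness when all faces have bounded size. This answers negatively the question of~\cite{CDF} whether the problem is fixed-parameter tractable in the maximum turn number of a face.

Like Chaplick et al., we work bottom-up in an SPQR-tree and treat a rigid node as a planar flow problem with some non-convex constraints. They try all combinations of choices for these constraints. We instead shrink the network to size $O(\sigma)$ and pass to potentials on its faces~\cite{MN}. An unknown solution then defines a weighted Voronoi diagram of treewidth $O(\beta)$, even if the network has large treewidth. We search for the solution and a decomposition of its diagram at the same time. The idea of guessing separators of the Voronoi diagram of an unknown solution is due to Marx and Pilipczuk~\cite{MP}, who used it for facility location.

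\paragraph{Paper Organization.}
Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:profiles}--\ref{sec:cut} redevelop the framework of~\cite{CDF} in coordinates that make all composition rules linear. Section~\ref{sec:small} reduces rigid nodes to small networks, and Section~\ref{sec:solve} solves these networks. Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

Undirected notions applied to a digraph refer to its underlying graph. In the algorithm we assume that the input is a simple connected planar DAG with at least one edge. We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise.

\subsection{Upward embeddings}

A \emph{switch} is a source or a sink. An angle of a planar embedding is a \emph{sink angle} if both its edges enter its vertex, and a \emph{source angle} if both leave it. An embedding is \emph{bimodal} if the incoming edges are consecutive around every vertex. Suppose that some angles are declared \emph{large}. The \emph{charge} of an angle $\alpha$ is
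\[
[\alpha\text{ is a sink angle}]-[\alpha\text{ is large}],
\]
and the charge of a face is the sum of the charges of its angles. An \emph{upward embedding} is a bimodal planar embedding with one large angle at each switch and no others, in which every inner face has charge $1$ and the outer face has charge $-1$.

\begin{theorem}[\cite{BDLM}]\label{thm:char}
A connected DAG is upward planar if and only if it has an upward embedding. Every upward planar drawing induces one, whose large angles are the angles at switches that exceed $180^\circ$.
\end{theorem}

In a bimodal embedding with one large angle per switch, the charges at a vertex $w$ add up to $\indeg(w)-1$. The total charge is thus $|E|-|V|$. By Euler's formula, the condition on any one face follows from the conditions on the others.

\subsection{Grid minors and bidimensionality}

\begin{proposition}\label{prop:tools}
The following statements are known.
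\begin{enumerate}
\item[(a)] A planar graph of treewidth at least $6k$ has a $k\times k$ grid minor~\cite{RST}.
\item[(b)] The dual of a connected plane multigraph of treewidth $k$ has treewidth $O(k+1)$~\cite{Maz}.
\item[(c)] A graph has treewidth at least $k$ if and only if a visible robber can evade $k$ cops in it~\cite{ST}. For $k\ge2$, the $k\times k$ grid has treewidth $k$.
\item[(d)] In a planar graph with nonnegative vertex weights and vertex costs $c_v$, one can find in polynomial time a vertex set of cost $O((\sum_v c_v^2)^{1/2})$ whose removal leaves components with at most $2/3$ of the total weight~\cite{ADGM,Dji}.
\item[(e)] An integer flow with prescribed arc bounds and node balances in a planar digraph of size $k$ can be found, if one exists, in time $O(k\log^3k)$~\cite{BKM}.
\item[(f)] A triconnected planar graph with $k$ vertices has a cycle of length $k^{\Omega(1)}$~\cite{JW}.
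\end{enumerate}
\end{proposition}

For a graph $J$ and a family $\cP$ of vertex sets, let $\bd(J,\cP)$ be the largest $k$ such that $J$ has a $k\times k$ grid minor in which every branch set includes a member of $\cP$. For a vertex set $Z$, we define $\bd(J,Z)$ using the singletons of $Z$. We will use that a grid of side at least $3$ has a unique embedding in the sphere, being a subdivision of a triconnected graph.

\begin{observation}\label{obs:beta}
We have $1\le\beta\le\min\{\tw,\sqrt\sigma\}$. If $G$ is triconnected, then $\beta=1$. If $\gamma$ faces of some planar embedding contain all sources, or all sinks, then $\beta\le2\sqrt\gamma+2$.
\end{observation}
\begin{proof}
The first statement is immediate. A pocket of a triconnected graph misses at most two vertices, so there are no four disjoint pockets. For the last statement, put a new vertex into each of the $\gamma$ faces, join it to the vertices of the face, and contract the branch sets of a grid minor witnessing $\beta\ge3$. Each new vertex lies in one face of the grid, so it is adjacent to at most four non-boundary branch sets. Hence $(\beta-2)^2\le4\gamma$.
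\end{proof}

The next lemma moves grid minors between related graphs. Similar arguments are used for map graphs in~\cite{DHK}.

\begin{lemma}\label{lem:transfer}
Let $\Gamma$ be a connected planar graph, $Z\subseteq V(\Gamma)$, and $c\ge1$ an integer constant. Suppose that each vertex $x$ of $\Gamma$ is assigned a nonempty connected vertex set $\psi(x)$ of a graph $J$ so that
\begin{enumerate}
\item[(i)] $\psi(x)\cup\psi(y)$ is connected if $x$ and $y$ are adjacent;
\item[(ii)] $\psi(x)\cap\psi(y)=\emptyset$ if $x$ and $y$ are at distance more than $c$;
\item[(iii)] $\psi(z)$ includes a member of $\cP$ for every $z\in Z$.
\end{enumerate}
Then $\bd(\Gamma,Z)=O(\bd(J,\cP)+1)$.
\end{lemma}
\begin{proof}
Take a grid minor witnessing $k=\bd(\Gamma,Z)$, and extend its branch sets to a partition of $V(\Gamma)$. Each vertex now has a position in the grid. We measure distances between positions in the maximum norm. By planarity, an edge with an end at a non-boundary position changes the position by at most $1$.

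For a set $A$ of positions, let $\Psi(A)$ be the union of the sets $\psi(x)$ over the vertices $x$ with position in $A$. If $A$ is connected in the grid, then $\Psi(A)$ is connected by~(i). Use only positions at distance more than $c$ from the boundary. Then, by~(ii), $\Psi(A)$ and $\Psi(A')$ are disjoint whenever $A$ and $A'$ are at distance more than $c$.

Choose squares of radius $c$ whose centers form a lattice of spacing $4c$. Between two neighboring squares, take the segment of positions that lie on the line through their centers and outside both squares. Any two of these squares and segments are at distance more than $c$, except for a segment and a square at its end. So the images of the squares under $\Psi$ are disjoint and connected, and the images of the segments contain disjoint paths joining them. This gives a grid minor of $J$ of side $k/(4c)-O(1)$. By~(iii), each branch set includes a member of $\cP$.
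\end{proof}

\subsection{Expansion and SPQR-trees}

The \emph{expansion} $\hat G$ of $G$ replaces each non-switch vertex $v$ by an edge $(v_1,v_2)$, where $v_1$ receives the incoming edges of $v$ and $v_2$ the outgoing ones. It preserves upward planarity~\cite{BDMT}, as well as the sources and sinks. We reject if $\hat G$ is not planar. The sources and the vertices $v_2$ are \emph{top} vertices; the sinks and the vertices $v_1$ are \emph{bottom} vertices. The edge $(v_1,v_2)$ is the \emph{special edge} of both its ends. Apart from its special edge, all edges leave a top vertex and all edges enter a bottom vertex. In particular, every embedding of a subgraph of $\hat G$ is bimodal.

Let $B$ be a block of $\hat G$ that is not a bridge. A vertex is a switch of $B$ exactly if it has no special edge in $B$. A source $w$ of $B$ is a source of $\hat G$, or it is reached from a source in a component of $\hat G-V(B)$ attached at $w$. Hence $B$ has at most $\sigma$ sources.

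Given an edge $uv$ of $B$, add a parallel copy of it and root the SPQR-tree~\cite{DT} at this copy. The tree is computed in linear time. Every non-root node has a pertinent graph $K\subseteq B$, which we call a \emph{component}, with two \emph{poles}. Only the poles are incident to edges of $B$ outside $K$. The topmost component is $B$ with poles $u,v$.

A component is a single edge (Q-node), or it has a \emph{skeleton} $H$. The skeleton has an edge $e_0$ between the poles, and $K$ arises from $H-e_0$ by replacing each edge $e$ by a child component $K_e$. The skeleton is a cycle (S-node), a bundle of parallel edges (P-node), or triconnected (R-node). We split S-nodes so that they have two children. The skeletons have total size $O(|B|)$. The embeddings of $K$ with both poles on the outer face are obtained by embedding $H$ with $e_0$ on the outer face and substituting such embeddings of the children.

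\section{The Profiles of Components}\label{sec:profiles}

Fix a block $B$ and a component $K$ with poles $u,v$. In this section and the next, sources, sinks and switches are those of $B$. A \emph{configuration} of $K$ is a planar embedding with $u$ and $v$ on the outer face, together with a set of large angles, such that:
\begin{itemize}
\item every non-pole switch has exactly one large angle;
\item a pole that is a switch has at most one large angle, which lies in an inner face;
\item there are no other large angles, and every inner face has charge $1$.
\end{itemize}
The poles split the outer boundary into a left and a right path, the \emph{sides}. The \emph{load} of a side is the number of bottom poles whose special edge lies on it, minus the total charge of the outer angles along it at non-pole vertices. The \emph{profile} of the configuration is $(t_l,t_r,x_u,x_v)$, where $t_l,t_r$ are the loads of the sides and $x_w\in\{0,1\}$ is the number of large angles at the pole $w$. The \emph{feasible set} $\cF(K)$ consists of the profiles of all configurations. Profiles take the place of the shape descriptions of~\cite{CDF}.

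Let $b_K$ be the number of bottom poles, $z_K$ the number of poles whose special edge lies in $K$, and $s_K$ the number of poles with both properties. Let $\sigma_K$ be the number of non-pole sources in $K$. We call $K$ \emph{wild} if its non-pole vertices include a source and a sink, and \emph{tame} otherwise.

\begin{lemma}\label{lem:profile}
The profiles of $K$ have the following properties.
\begin{enumerate}
\item[(1)] $t_l+t_r-x_u-x_v=b_K+z_K-1$.
\item[(2)] $-\sigma_K-1\le t_l,t_r\le\sigma_K+s_K$.
\item[(3)] If $K$ is tame, there is an integer $m$ such that the vectors $(m-t_l,m-t_r,x_u,x_v)$ are nonnegative and all have the same sum, which is at most $1$. If $\sigma_K=0$, then $m=s_K$ works, and the sum is $0$ if a pole is a sink.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $K$ from $b,z,s$.

(1) For a bottom pole $w$, let $p_w$ be the number of sides containing its special edge; for a top pole let $p_w=0$. The number of sink angles at a pole $w$ in inner faces is
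\[
\indeg_K(w)-[w\text{ is bottom}]-[\text{the special edge of $w$ is in }K]+p_w,
\]
as one checks in each of the four cases. Add up the charges of all angles except the two outer angles at the poles. Counting by vertices gives $|E(K)|-(|V(K)|-2)-b-z+p_u+p_v-x_u-x_v$. Counting by faces gives $(|E(K)|-|V(K)|+1)+p_u+p_v-t_l-t_r$. The two counts are equal.

(2) Only large angles at sources have negative charge, which gives the upper bound. The lower bound for one side follows from (1) and the upper bound for the other.

(3) If $\sigma_K=0$, take $m=s$. By (1), the sum is $1-(b-s)-(z-s)\le1$. If a pole is a sink, then $b>s$.

Now suppose that $K$ has no non-pole sink. Then all large angles along a side are source angles. Along any path, the number of source angles minus the number of sink angles is one less than the number of end vertices that are entered by their edge of the path. At a bottom pole, the end edge of a side either enters the pole or is its special edge. At a top pole, it enters only if it is the special edge. So each load is at most $m=b+(z-s)-1$. By (1), the sum is $(b-s)+(z-s)-1$. This is at most $1$, since $b-s$ counts only bottom poles and $z-s$ counts only top poles.
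\end{proof}

By (3), the feasible set of a tame component has at most one element or corresponds to a set of unit vectors. This has the following consequence.

\begin{corollary}\label{cor:box}
Let $K$ be tame with $\cF(K)\neq\emptyset$. Each coordinate varies by at most $1$ over $\cF(K)$. An integer vector belongs to $\cF(K)$ if it satisfies Lemma~\ref{lem:profile}(1) and each of its coordinates lies between the minimum and the maximum of that coordinate over $\cF(K)$.
\end{corollary}

\section{General Algorithm}\label{sec:general}

We compute the feasible sets bottom-up. If one is empty, so are those of its ancestors. Let $K$ have skeleton $H$, and fix an embedding of $H$. Let $f_l$ and $f_r$ be the two faces at $e_0$; we call the other faces inner. A \emph{corner} is an incident pair $(w,f)$ of a vertex and a face of $H$, except for the four pairs of a pole with $f_l$ or $f_r$.

A \emph{target} is an integer vector $(t_l,t_r,x_u,x_v)$ that satisfies Lemma~\ref{lem:profile}(1) and (2) and has $0\le x_w\le[w\text{ is a switch}]$ for both poles. Given a target, put $q_w=x_w$ for the poles and $q_w=[w\text{ is a switch}]$ for the other vertices of $H$. Put $d_{f_l}=t_l$, $d_{f_r}=t_r$, and $d_f=-1$ for inner faces. For a profile of a child $K_e$, write $x_{e,w}$ for its entry at the pole $w$ and $t_{e,f}$ for the load of the side facing $f$.

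\begin{lemma}\label{lem:compose}
A target is the profile of a configuration inducing the given embedding of $H$ if and only if there are profiles in the sets $\cF(K_e)$ and values $y_{w,f}\in\{0,1\}$ for the corners such that
\begin{align}
\sum_f y_{w,f}+\sum_e x_{e,w}&=q_w &&\text{for every vertex $w$ of $H$},\tag{V}\\
\sum_w\bigl(y_{w,f}-[w\text{ is bottom}]\bigr)+\sum_e t_{e,f}&=d_f&&\text{for every face $f$ of $H$}.\tag{F}
\end{align}
The sums range over the incident corners and the incident edges other than $e_0$.
\end{lemma}
\begin{proof}
A configuration of $K$ restricts to configurations of the children. Conversely, given configurations of the children, it remains to decide which corners are large; this is recorded by $y$. Equation (V) says that $w$ has the correct number of large angles.

The two edges at a corner are distinct. So a corner is a sink angle exactly if its vertex is a bottom vertex and neither edge is the special edge of that vertex. The loads of the children count precisely these occurrences of special edges. Hence the left-hand side of (F) is minus the charge of $f$ if $f$ is inner, and it is the load of the corresponding side of $K$ otherwise.
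\end{proof}

\begin{lemma}\label{lem:sp}
Suppose that a node has $k$ children, all of whose loads have absolute value less than $\tau$. Its feasible set can be computed in time $O(1)$ for a Q-node, $O(\tau^2)$ for an S-node, and $O(\tau k)$ for a P-node.
\end{lemma}
\begin{proof}
An edge $K$ has the single profile $(s_K,s_K,0,0)$. Each child has $O(\tau)$ profiles by Lemma~\ref{lem:profile}(1), so for an S-node we try all choices in Lemma~\ref{lem:compose}.

The left load of a P-node is that of a child, so there are $O(\tau)$ targets to test. Fix one. In a solution of (V) and (F), number the children from left to right. Let $t^i$ be the left load of child $K_i$, and let its \emph{width} be $\omega_i=z_{K_i}+x_{i,u}+x_{i,v}$. Let $y_i$ be the number of large corners between $K_i$ and $K_{i+1}$. By Lemma~\ref{lem:profile}(1), equation (F) for this face reads
\[
t^{i+1}=t^i-\omega_i-y_i .
\]
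By (V), we have $\sum_i\omega_i+\sum_iy_i=z_K+x_u+x_v\le2$. Thus only profiles with left load in $\{t_l,t_l-1,t_l-2\}$ matter. Let the \emph{type} of a child consist of $z_{K_i}$ and its set of such profiles. There are $O(1)$ types.

Removing one of at least six children of the same type does not affect solvability. Indeed, in a solution four of them have width $0$, and two of these, $K_i$ and $K_j$ with $i<j$, satisfy $t^i=t^j$. Then $y_i=0$, and $K_i$ can be dropped together with the face on its right. Conversely, in a solution without the removed child, some child of its type has width $0$. We insert the removed child next to it, with the same profile and no large corner between them. So we keep at most five children of each type and finish by brute force.
\end{proof}

R-nodes are the subject of Sections~\ref{sec:small} and~\ref{sec:solve}.

\section{Handling Cut Vertices}\label{sec:cut}

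The next lemma is a variant of the block reduction in~\cite{CDF}. We phrase its condition in terms of special edges, so that it also applies when the parent block is a bridge.

\begin{lemma}\label{lem:blocks}
The graph $\hat G$ is upward planar if and only if its block-cut tree can be rooted at an upward planar block so that the following holds. Every other block, with parent cut vertex $v$, has an upward embedding with $v$ on the outer face, in which the outer angle at $v$ is large if the special edge of $v$ lies in the parent block of $v$.
\end{lemma}
\begin{proof}
Given an upward planar drawing, choose a root block with an edge on the outer face. Let $B$ be another block, with parent cut vertex $v$. The component of $\hat G-v$ that meets the root block lies in one face of $B$, necessarily the outer one. So the edges of the parent block at $v$ lie in the outer angle of $B$. If one of them is special for $v$, it is directed oppositely to all edges of $B$ at $v$, and that angle is large.

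For the converse, let two connected subgraphs with upward embeddings share only $v$. Choose an angle of the first at $v$ and an outer angle of the second at $v$. Suppose that one of these two angles is large and belongs to a subgraph without a special edge of $v$. Insert the second subgraph into the chosen angle of the first, which replaces the two angles by two new ones. If both old angles were large and $v$ is a switch of the union, declare one new angle large. Now $v$ has one large angle if it is a switch of the union, and none otherwise. Every face except the merged one keeps its charge. By the remark after Theorem~\ref{thm:char}, we have an upward embedding.

Attach the blocks top-down in this way. If the parent block of $v$ contains the special edge of $v$, use the large outer angles of the child blocks. Otherwise insert each child block into the current large angle at $v$, leaving the block with the special edge of $v$, if there is one, for last.
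\end{proof}

Consider a non-bridge block $B$ as a component whose poles are the ends of an edge $uv$. A configuration becomes an upward embedding when we make the outer angle large at each pole $w$ that is a switch and has $x_w=0$. Every upward embedding with $u$ and $v$ on the outer face arises in this way. A vertex on the outer face has a neighbor on the outer face. Hence the sets $\cF(B)$, computed for all edges $uv$, suffice to test the condition of Lemma~\ref{lem:blocks} for all roots in time $O(n^2)$.

\section{From Rigid Nodes to Small Networks}\label{sec:small}

A \emph{network} is a planar digraph $N$, possibly with parallel arcs, together with a set $W$ of \emph{wild nodes} of degree four. Each arc has an interval of integers containing $0$. Each wild node has a list of permitted tuples of values for its four arcs. A \emph{solution} is an integer circulation that respects all intervals and lists. The \emph{size} of $N$ is its number of nodes and arcs plus the total length of its intervals.

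Fix an R-node with $k$ children, an embedding of its skeleton $H$, and a target. We abbreviate $\sigma_{K_e}$ and $s_{K_e}$ by $\sigma_e$ and $s_e$. Let $W$ be the set of edges $e\neq e_0$ for which $K_e$ is wild. Let $\tilde H$ be the planar graph whose nodes are the vertices, edges and faces of $H$, adjacent when they are incident.

\begin{lemma}\label{lem:param}
We have $\bd(\tilde H,W)=O(\beta)$.
\end{lemma}
\begin{proof}
Let $K_{e_0}$ be the connected subgraph formed by the edges of $B$ that lie in no child. For each edge $e$ of $H$, let $K_e^+$ be $K_e$ together with the components of $\hat G-V(B)$ attached at its non-pole vertices. We apply Lemma~\ref{lem:transfer} with $J=G$ and the family of pockets. Let $\psi$ send a vertex of $H$ to its image in $G$, an edge $e$ to the image of $K_e^+$, and a face to the union of the sets $\psi(e)$ along its boundary. Condition (i) is clear.

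If $\psi(x)$ meets $\psi(y)$, then there are edges $e,e'$ within distance $1$ of $x,y$ such that $K_e^+$ and $K_{e'}^+$ contain equal or adjacent vertices of $\hat G$. These two vertices lie in a common $K_{e''}^+$. Distinct graphs $K_e^+$ share only poles, so $x$ and $y$ are at distance at most $6$. This gives (ii).

For $e\in W$, let $X'$ be the set of non-pole vertices of $K_e^+$. It contains a source and a sink of $\hat G$, and its only outside neighbors are the poles. Let $X$ be the image of $X'$ in $G$ minus the images of the poles. Switches are not split by the expansion, so $X$ contains a source and a sink. The two copies of a split vertex are adjacent, so all copies of vertices of $X$ lie in $X'$. Hence only images of poles can be outside neighbors of $X$. Thus $X\subseteq\psi(e)$ is a pocket, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:compress}
In time $O(\sigma+k\log^3k)$ we can either conclude that the system of Lemma~\ref{lem:compose} is unsolvable, or construct a network $N$ of size $O(\sigma)$ with $\bd(N,W)=O(\beta)$ that has a solution if and only if the system has one.
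\end{lemma}
\begin{proof}
\emph{The initial network.} Regard $y_{w,f}$, $x_{e,w}$ and $t_{e,f}$ as flow values on arcs $w\to f$, $w\to e$ and $e\to f$ of $\tilde H$. Restrict $y_{w,f}$ to $[0,q_w]$, and each other value to the interval between its extremes over $\cF(K_e)$. Equations (V) and (F) and Lemma~\ref{lem:profile}(1) prescribe the balance of every node. By Corollary~\ref{cor:box}, the solutions of the system are the integer flows that induce a member of $\cF(K_e)$ at every $e\in W$.

Ignore this last condition, and compute a \emph{base flow} by Proposition~\ref{prop:tools}(e). If there is none, the system is unsolvable. Otherwise, subtracting the base flow from all intervals and lists gives an equivalent network $N$. By Lemma~\ref{lem:profile}(2), the intervals at wild nodes have total length $O(\sigma)$. Every other interval has length at most $1$. Among these other arcs, delete those with interval $\{0\}$ and reverse those with interval $[-1,0]$. The remaining ones have interval $[0,1]$, and we call them \emph{unit arcs}. Since $q_w\le1$, at most one unit can enter a vertex node $w$ of $N$.

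\smallskip\noindent
\emph{Almost all in-degrees are at most one.} Let $S$ be the set of vertices of $H$ that are sources of $B$, and let $U\supseteq W$ be the set of edges $e\ne e_0$ with $\sigma_e>0$. Put $N_0=N-S-U$. We claim that
\begin{equation}\label{eq:excess}
\sum_{x\in V(N_0)}\max\{0,\indeg_{N_0}(x)-1\}=O(\sigma).
\end{equation}
In the proof of the claim, all flow values refer to the base flow. Vertex nodes contribute nothing.

Consider an edge node $e$ with $\sigma_e=0$. By Lemma~\ref{lem:profile}(3), $x_{e,w}$ is constant over $\cF(K_e)$ unless $w\in S$. So in $N_0$ the node $e$ has at most its two arcs to faces. If both enter $e$, then both loads equal $s_e$, while the sum in Lemma~\ref{lem:profile}(3) is $1$. Hence $x_{e,w}=1$ for some $w\in S$. By (V), this happens for at most $\sigma$ edges.

Finally consider a face $f$. An arc of $N_0$ entering $f$ comes from a sink $w$ with $y_{w,f}=0$, or from an edge $e$ with $\sigma_e=0$ and $t_{e,f}<s_e$. By Lemma~\ref{lem:profile}(2),
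\[
\indeg_{N_0}(f)\le\sum_{w\text{ sink}}(1-y_{w,f})+\sum_e(s_e+\sigma_e-t_{e,f}).
\]
A bottom vertex is counted in $s_e$ for at most one $e$, and a sink is never counted. So, for an inner face, (F) yields
\[
\indeg_{N_0}(f)\le1+\sum_{w\in S}y_{w,f}+\sum_e\sigma_e .
\]
For $f_l$ and $f_r$ the poles may also be counted in $s_e$, and the term $1$ becomes $2-d_f\le\sigma+3$. Summing over all faces proves~\eqref{eq:excess}.

\smallskip\noindent
\emph{Shrinking the network.} Call the $O(\sigma)$ nodes of $S\cup U$ and neighbors of $U$ \emph{anchors}. All arcs at other nodes are unit arcs. Repeatedly delete a non-anchor with no outgoing arc; no flow can enter it.

By~\eqref{eq:excess}, every subgraph of $N_0$ has at most $O(\sigma)$ more arcs than nodes. Only $O(\sigma)$ unit arcs enter $S$ or are incident to $U$. So the number of unit arcs with tail outside $S$ exceeds the number of non-anchors by at most $O(\sigma)$. Call a non-anchor \emph{light} if it has exactly one outgoing arc, and call all other nodes \emph{heavy}. Since every non-anchor has an outgoing arc, there are $O(\sigma)$ heavy nodes, and $O(\sigma)$ unit arcs leave the heavy nodes outside $S$.

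Consider a connected component of the subgraph induced by the light nodes. If no arc leaves it, no flow enters it, and we delete it. Otherwise it is a tree directed towards a single leaving arc, whose head $h$ is heavy. At most one unit passes through the tree, and this unit may use any entering arc. We therefore contract the tree to one light node $x$. We also delete all arcs from $h$ to $x$, and keep one arc from each class of parallel arcs entering $x$. If no arc enters $x$ now, delete $x$. If exactly one does, contract the arc from $x$ to $h$.

The surviving light nodes are independent and have at least three heavy neighbors each. By planarity there are $O(\sigma)$ of them. Lastly, keep one arc from each class of parallel unit arcs leaving a node of $S$. This is safe because at most one unit enters such a node, and by planarity $O(\sigma)$ of these arcs remain.

These steps take linear time and preserve solvability. The resulting network has size $O(\sigma)$. It is a minor of $\tilde H$ in which the wild nodes are untouched, so Lemma~\ref{lem:param} applies.
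\end{proof}

\section{An Algorithm Parameterized by the Pocket Dimension}\label{sec:solve}

We now solve a network $N$ of size $M\ge2$ in time $M^{O(g+1)}$, where $g=\bd(N,W)$. We may assume that $N$ is connected and $W\ne\emptyset$, because the zero circulation solves a connected component without wild nodes.

\subsection{Potentials and Voronoi forests}

Fix an embedding of $N$. Let $\Gamma$ be the plane multigraph whose vertices are the nodes and the faces of $N$. It has an edge across each arc, joining the faces on its two sides, and an edge inside each angle, joining the node to the face. Every face of $\Gamma$ is bounded by a closed walk of length three. Let $Z$ consist of the wild nodes and their incident faces. Apply Lemma~\ref{lem:transfer} with $c=2$, sending a node to itself and a face to the nodes on its boundary. This gives
\begin{equation}\label{eq:bd}
\bd(\Gamma,Z)=O(g+1).
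\end{equation}

The integer circulations of a plane digraph are exactly the functions that assign to each arc the value $\pi(\text{left face})-\pi(\text{right face})$, for an integer function $\pi$ on the faces; see~\cite{MN}. If an arc has interval $[-a,a']$, give the edge across it length $a'$ from right to left and length $a$ from left to right. Give all other edges length $M$ in both directions. These lengths $\ell$ are nonnegative. Let $d$ be the resulting directed distance.

A \emph{potential} is a function $\pi\colon V(\Gamma)\to\mathbb Z$ that satisfies $\pi(y)\le\pi(x)+\ell(x,y)$ along every edge in both directions, and induces a permitted tuple at every wild node. The network has a solution if and only if a potential exists. In that case there is one with values in $[0,M]$: the values on faces differ by at most $M$, and the nodes can be given the value $0$.

For every $z\in Z$, fix a spanning tree $T_z$ of shortest paths from $z$, where paths of equal length are compared by their number of edges. Let $h(z,v)$ be the number of edges on the path from $z$ to $v$ in $T_z$. We call these $O(M^2)$ paths \emph{basic}.

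Let $\pi$ be a potential and $\emptyset\ne Y\subseteq Z$. Assign each vertex $v$ to the $y\in Y$ that lexicographically minimizes
\[
\bigl(\pi(y)+d(y,v),\ h(y,v)\bigr),
\]
breaking ties by a fixed order on $Z$. The vertices assigned to $y$ form its \emph{cell}. Each $y\in Y$ lies in its own cell, since $\pi(y)\le\pi(y')+d(y',y)$ for all $y'$. If $v$ lies in the cell of $y$, then so does the whole basic path from $y$ to $v$, since a vertex $y'$ that beats $y$ somewhere on this path also beats it at $v$. So the cell of $y$ spans a subtree of $T_y$. These subtrees form the \emph{Voronoi forest} $F_Y$. Its \emph{root paths}, from a vertex of $Y$ to a vertex of its cell, are basic.

The following lemma adapts the classical decomposition of planar graphs of small radius~\cite{Epp}.

\begin{lemma}\label{lem:tripod}
The graph $\Gamma$ has a tree decomposition in which every bag is a union of $O(\tw(\Gamma/F_Y)+1)$ root paths of $F_Y$.
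\end{lemma}
\begin{proof}
Let $D$ be the dual of $\Gamma/F_Y$, where the contraction keeps loops and parallel edges. The vertices of $D$ are the faces of $\Gamma$, and its edges cross the edges of $\Gamma$ outside $F_Y$. For a vertex $v$, let $D_v$ be the set of faces incident to $v$ or to a descendant of $v$ in $F_Y$.

The set $D_v$ is connected in $D$. To see this, contract the subtree rooted at $v$ and walk once around the resulting vertex. The walk visits exactly the faces in $D_v$. It crosses $F_Y$ at most once, at the edge from $v$ to its parent.

Take a tree decomposition of $D$ given by Proposition~\ref{prop:tools}(b), and replace each face by the root paths of its at most three vertices. A vertex $v$ now occurs in exactly the bags that met $D_v$, and these form a subtree. Every edge of $\Gamma$ lies on a face, so both its ends occur in a common bag.
\end{proof}

\subsection{Searching without knowing the decomposition}

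The forest depends on the unknown potential, so we cannot compute this decomposition in advance. We use dynamic programming over candidate bags, in the manner of Bouchitt\'e and Todinca~\cite{BT}. The \emph{constraint graph} of a constraint system joins two variables if they occur in a common constraint.

\begin{lemma}\label{lem:search}
There is a polynomial-time algorithm that, given a system of efficiently checkable constraints and a list $\cL$ of partial assignments, either returns a satisfying assignment or fails. It does not fail if there are a satisfying assignment and a tree decomposition of the constraint graph such that the restriction of the assignment to each bag belongs to $\cL$.
\end{lemma}
\begin{proof}
Add the empty assignment to $\cL$, and discard each member that violates a constraint contained in its domain. A \emph{state} is a pair $(\xi,C)$, where $\xi\in\cL$ and $C$ is a connected component of the constraint graph minus the domain of $\xi$. Let $\partial C$ be the set of outside neighbors of $C$. The state is \emph{good} if there is $\xi'\in\cL$ such that
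\begin{itemize}
\item the domain of $\xi'$ includes $\partial C$ and meets $C$;
\item $\xi'$ agrees with $\xi$ on $\partial C$;
\item all states $(\xi',C')$ with $C'\subseteq C$ are good.
\end{itemize}
We evaluate the states in order of increasing $|C|$, and succeed if all states of the empty assignment are good.

If $(\xi,C)$ is good, then the values of $\xi$ on $\partial C$ extend to $C$ so that all constraints meeting $C$ hold. This follows by induction, since each such constraint lies in the domain of $\xi'$, or meets one $C'$ and lies in $C'\cup\partial C'$. So success yields a satisfying assignment.

Now take an assignment and a decomposition as in the statement. Let $\xi$ be empty or the restriction to a bag, and let $(\xi,C)$ be a state. The bags meeting $C$ form a subtree, and so do the bags containing a given vertex of $\partial C$. These subtrees intersect pairwise. By the Helly property, some bag includes $\partial C$ and meets $C$. By induction on $|C|$, the restriction to this bag shows that the state is good.
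\end{proof}

To reject a network we must know how many basic paths a bag may need, and $g$ is not given. The next lemma finds a sufficient number by applying the same search to an auxiliary problem.

\begin{lemma}\label{lem:width}
In time $M^{O(g+1)}$ we can compute an integer $k_0=O(g+1)$ such that $\tw(\Gamma/F_Z)<6k_0$ for the Voronoi forest $F_Z$ of every potential.
\end{lemma}
\begin{proof}
For $k\ge2$, define a constraint system $\mathcal A_k$ that assigns a label to each vertex of $\Gamma$. A label $\lambda$ consists of a root $z\in Z$, a position $a$ in the $k\times k$ grid and, for each grid neighbor $a'$ of $a$, a rank in $\{1,\dots,|V(\Gamma)|\}$ and an edge $x_{a'}y_{a'}$ of $\Gamma$. If a vertex $v$ has label $\lambda$, we require the following.
\begin{enumerate}
\item For each $x\ne v$ among $z$ and the vertices $x_{a'}$, the vertex after $v$ on the path from $v$ to $x$ in $T_z$ has label $\lambda$.
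\item If $v=x_{a'}$, then the label of $y_{a'}$ has position $a'$, or it has position $a$ and a smaller rank for $a'$.
\end{enumerate}
All constraints lie on edges of $\Gamma$.

\emph{If $\mathcal A_k$ is satisfiable, then $\bd(\Gamma,Z)\ge\lfloor k/6\rfloor$.} By the first rule, the vertices with a given label form a connected set containing its root and its vertices $x_{a'}$. Contract these sets to obtain a planar graph $J$. By the second rule, from a vertex of $J$ with position $a$ we can reach a vertex with any prescribed neighboring position, passing only through vertices with position $a$. A robber in $J$ can therefore evade $k$ cops: he projects the cops to their positions, follows a winning strategy in the grid, and lifts his moves to $J$. (This lifting argument is known for graph covers.) So $\tw(J)\ge k$ by Proposition~\ref{prop:tools}(c). Every vertex of $J$ contains a vertex of $Z$, and Proposition~\ref{prop:tools}(a) proves the assertion.

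\emph{If some Voronoi forest satisfies $\tw(\Gamma/F_Y)=6k$, then we can find a solution of $\mathcal A_k$.} Extend a $k\times k$ grid minor of $\Gamma/F_Y$ to a partition of the cells, which gives each cell a position. Label all vertices of a cell alike, using its root and its position $a$. For a neighbor $a'$, take a shortest path in $\Gamma/F_Y$ from the cell to a cell with position $a'$ through cells with position $a$. Use its length as the rank and its first edge as $x_{a'}y_{a'}$. Both rules hold. By Lemma~\ref{lem:tripod}, the search of Lemma~\ref{lem:search} succeeds when $\cL$ consists of all consistent assignments formed by $O(k)$ basic paths with one label on each path. This list has size $(kM)^{O(k)}$.

Run this search for $k=2,3,\dots$, and let $k_0$ be the first value for which it fails. By the first assertion and~\eqref{eq:bd}, we have $k_0=O(g+1)$. Suppose that some potential has $\tw(\Gamma/F_Z)\ge6k_0$. Remove the elements of $Z$ one at a time until one is left. When $y$ is removed from $Y$, the other cells can only grow. So all adjacencies between them persist, and the treewidth of the contracted graph drops by at most $1$. It ends at $0$, and hence equals $6k_0$ at some point. This contradicts the second assertion.
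\end{proof}

\begin{lemma}\label{lem:solve}
A network of size $M$ can be solved in time $M^{O(g+1)}$, and also in time $2^{O(\sqrt M)}$.
\end{lemma}
\begin{proof}
Compute $k_0$ by Lemma~\ref{lem:width}. Let $\cL$ consist of all consistent assignments obtained as follows: choose $O(k_0)$ basic paths, and on a path starting at $z$ assign the values $a+d(z,\cdot)$, for an integer $a\in[0,M]$ chosen for that path. Apply Lemma~\ref{lem:search} to this list and to the constraints defining a potential. This takes time $M^{O(g+1)}$. We show that it succeeds if a potential $\pi$ with values in $[0,M]$ exists.

Put $\pi^*(v)=\min_{z\in Z}(\pi(z)+d(z,v))$. This function satisfies all edge inequalities and agrees with $\pi$ on $Z$. The list constraints involve only faces in $Z$, so $\pi^*$ is a potential. On a root path of $F_Z$ starting at $z$, it equals $\pi(z)+d(z,\cdot)$.

Take the decomposition of Lemma~\ref{lem:tripod} for $F_Z$. To every bag containing a wild node, add the at most four faces incident to that node. These faces are adjacent to the node in $\Gamma$, so we obtain a tree decomposition of the constraint graph. Each root path contains only one vertex of $Z$, and each added face is a root path by itself. Thus every bag is still a union of $O(k_0)$ root paths, and the restriction of $\pi^*$ to it belongs to $\cL$.

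For the second bound, let $R_v$ be the total length of the intervals at the node $v$. Give $v$ the cost $c_v=\log(2+R_v)$ and the weight $c_v^2$. The total weight is $O(M)$. Apply Proposition~\ref{prop:tools}(d) recursively. The separator costs decrease geometrically, so we obtain a tree decomposition of $N$ whose bags have cost $O(\sqrt M)$. Process the arcs along this decomposition. For each node in the current bag, record its net flow over the processed arcs or, for a wild node, the values on these arcs. This gives $2^{O(c_v)}$ possibilities for the node $v$, and $2^{O(\sqrt M)}$ records per bag.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given only a DAG with $n$ vertices, $\sigma$ sources and pocket dimension $\beta$, decides \UP\ in time
\[
2^{O(\min\{\beta\log\sigma,\ \sqrt\sigma\})}\cdot O(n^2\log^3n).
\]
Its running time is also bounded by $2^{O(\beta\cdot\td)}n^2$, where $\td$ is the treedepth of the DAG.
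\end{theorem}
\begin{proof}
By Section~\ref{sec:cut}, it suffices to compute the feasible sets in $O(n)$ rooted SPQR-trees. By Lemmas~\ref{lem:profile}(2) and~\ref{lem:sp}, the Q-, S- and P-nodes of one tree take time $O(\sigma^2n)$. An R-node has two embeddings and $O(\sigma)$ targets. For each choice, apply Lemma~\ref{lem:compress} and run the two algorithms of Lemma~\ref{lem:solve} in parallel, with $M=O(\sigma)$ and $g=O(\beta)$. Summing over all nodes gives the first bound. Polynomial factors in $\sigma$ are absorbed because $\beta\ge1$.

The expansion has treedepth at most $2\td$, so its paths have fewer than $4^{\td}$ vertices. All loads are therefore $2^{O(\td)}$ in absolute value. The skeleton of an R-node is a triconnected planar minor of $\hat G$, so it has size $2^{O(\td)}$ by Proposition~\ref{prop:tools}(f). We test only targets within the range that the loads of the children allow in (F). Their number and the size $M$ are then $2^{O(\td)}$, which gives the second bound.
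\end{proof}

Together with Observation~\ref{obs:beta}, this yields the following bounds.

\begin{corollary}\label{cor:main}
\UP\ can be solved in time $\sigma^{O(\tw)}\cdot O(n^2\log^3n)$. If $\gamma$ faces of some planar embedding contain all sources, or all sinks, it can be solved in time $\sigma^{O(\sqrt\gamma)}\cdot O(n^2\log^3n)$.
\end{corollary}

We also obtain a dichotomy. A \emph{rooted minor} of a graph with marked vertices is obtained by deletions, by removing marks, and by contractions, where a contracted edge becomes a marked vertex if one of its ends was marked.

\begin{corollary}
Let $\mathcal C$ be a class of marked graphs closed under rooted minors. Consider the DAGs whose underlying graph, with the sources marked, belongs to $\mathcal C$. On these DAGs, \UP\ is solvable in polynomial time if $\mathcal C$ omits some grid with all vertices marked, and it is NP-complete otherwise.
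\end{corollary}
\begin{proof}
In the first case $\beta$ is bounded. In the second, $\mathcal C$ contains every marked planar graph, and~\cite{GT} applies.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We reduce from \textsc{Not-All-Equal 3-SAT}, with three distinct variables in each clause. With truth values $\pm1$, a clause is satisfied exactly if its literals add up to $\pm1$. By the sparsification lemma~\cite{IPZ} and the standard linear reduction from 3-SAT, ETH implies that for some $\delta>0$, formulas with at most $\nu$ variables and $\nu$ clauses cannot be decided in time $O(2^{\delta\nu})$.

A \emph{layout} of a formula is a simple biconnected planar graph $Q$ in which each vertex $q$ holds $m_q\ge1$ \emph{items}. An item is a variable or a clause. The vertices holding a given variable must induce a connected subgraph. Each clause must be held by exactly one vertex, which also holds its variables.

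Our gadgets are the tendrils of Garg and Tamassia~\cite{GT}, placed on a triconnected graph as in~\cite{JKK}. The additional idea is to store many items in the decimal digits of one charge.

\begin{lemma}\label{lem:layout}
From a layout we can construct, in time polynomial in the output size, a DAG that is upward planar if and only if the formula is satisfiable. It has at most $\sum_q\deg(q)\,2^{O(m_q)}$ vertices, treewidth $O(\tw(Q))$, and treedepth $O(\sqrt{|V(Q)|}+\max_qm_q)$. In each of its planar embeddings, the sources lie on $O(|V(Q)|)$ faces, and every face has $2^{O(\max_qm_q)}$ edges.
\end{lemma}
\begin{proof}
\emph{Tendrils.} A tendril of weight $w\ge1$ consists of two paths $a_0,\dots,a_{2w+1}$ and $b_0,\dots,b_{2w+1}$ with common ends, and rungs $a_ib_i$ for $1\le i\le2w$. Path edges point from the even to the odd index. A rung points from $a_i$ to $b_i$ if $i$ is even, and from $b_i$ to $a_i$ if $i$ is odd. The tendril is acyclic, its first end is a source, and its last end is a sink. Its other switches are $a_1,\dots,a_{2w}$.

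A tendril becomes triconnected when its ends are joined. So, with both ends on the outer face, its embedding is unique up to a flip. This embedding is bimodal. Each of its inner faces has exactly one sink angle, and so has charge $1$ exactly if it has no large angle. When all large angles lie outside, the inner vertices contribute the charge $-w$ on the $a$-side and $+w$ on the $b$-side.

\smallskip\noindent
\emph{Construction.} Put a new vertex, holding no items, into each face of $Q$ and join it to all vertices of the face. This gives a simple triangulation $Q^+$. Lemma~\ref{lem:transfer}, with $Z=V(Q^+)$ and each new vertex sent to the boundary of its face, together with Proposition~\ref{prop:tools}(a), shows that $\tw(Q^+)=O(\tw(Q))$. Orient $Q^+$ acyclically with one source and one sink, both on the outer face. Such an orientation is bimodal. Color $Q^+$ properly with $1,\dots,6$. Give the $j$th item $i$ of $q$ the weight $\omega(q,i)=10^{6j+\mathrm{color}(q)}$. For each $q\in V(Q)$, choose an edge from $q$ to a new vertex as its \emph{check edge}.

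Each edge $e$ gets a sign $\varepsilon_{e,i}\in\{\pm1\}$ for every item $i$ held by at least one of its ends. There is one exception. On the check edge of $q$, the value $\varepsilon_{e,C}$ of a clause $C$ is not a free sign; it is defined as the sum of the literals of $C$ under the signs of the variables on $e$. For an end $q$ of $e$, put
\[
\pi_e(q)=\sum_{i\text{ held by }q}\omega(q,i)\,\varepsilon_{e,i}.
\]
If $e$ points from $q$ to $q'$, then $\pi_e(q)-\pi_e(q')$ is a linear form in the free signs. Its coefficients are nonzero, being signed sums of distinct powers of ten. Replace $e$ by a chain of tendrils directed from $q$ to $q'$, one for each free sign, whose weights are the absolute values of the coefficients. We identify the flips of these tendrils with the signs, so that the chain contributes $\pi_e(q)-\pi_e(q')$ to the face on its left and the opposite amount to the face on its right.

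Since $Q^+$ is triconnected, the planar embeddings of the resulting DAG are given by the signs, up to reflection and the choice of the outer face. The structural bounds follow: a chain has bounded treewidth and logarithmic treedepth, and the planar graph $Q^+$ has treedepth $O(\sqrt{|V(Q)|})$.

\smallskip\noindent
\emph{Correctness.} Traverse a face $f$ of $Q^+$ with $f$ on the left. Let $e^-_q$ and $e^+_q$ be the edges before and after the vertex $q$. The three chains contribute
\[
\Delta_f=\sum_{q\in f}\ \sum_{i\text{ held by }q}\omega(q,i)\bigl(\varepsilon_{e_q^+,i}-\varepsilon_{e_q^-,i}\bigr).
\]
The weights are distinct powers of ten, and the differences have absolute value at most $6$. So $\Delta_f=0$ exactly if all differences vanish. Hence $\Delta_f=0$ for all $f$ exactly if, at every vertex, all incident edges agree on each of its items. By connectivity, this gives each variable a single value. Comparing the check edge with another edge then shows that the literals of each clause add up to $\pm1$. Conversely, a satisfying assignment defines signs with this property.

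If all $\Delta_f$ vanish, put the large angles of the source and the sink of $Q^+$ in the outer face, and those of the tendrils on their $a$-sides. This is an upward embedding. Conversely, take an upward embedding. At most two large angles lie inside tendrils, since only the outer face can be a face of a tendril with large angles, and it then has two. The three corners of a face $f$ of $Q^+$ have total charge $-1$, $0$ or $1$, and $f$ has charge $\pm1$. So $|\Delta_f|\le4$. As $\Delta_f$ is a multiple of ten, it is $0$.
\end{proof}

We use two layouts. Let $\nu$ and $m\le\nu/2$ be powers of two, and put $k=\nu/m$. Pad the formula to $\nu$ variables. In the $\nu\times\nu$ grid, let the vertex $(i,j)$ hold the $i$th variable and the variables of the $j$th clause, and let $(1,j)$ also hold the $j$th clause. This is a layout. Partition it into $k\times k$ \emph{tiles} of side $m$. A tile can be contracted to one vertex of degree at most $4m$, holding the at most $5m$ items of the tile. After merging parallel edges, the result is again a layout.

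\smallskip\noindent
\textbf{Layout A} contracts all tiles. The DAG has $k^22^{O(m)}$ vertices, treewidth $O(k)$ and treedepth $O(k+m)$, and its sources lie on $O(k^2)$ faces.

\smallskip\noindent
\textbf{Layout B} requires $m^2\le\nu$. It contracts only the tiles whose row or column index is divisible by $k/m$. There are at most $2mk=2\nu$ such tiles, so the DAG has $O(\nu^2)+\nu2^{O(m)}$ vertices. The contracted rows of tiles cut the layout into strips. A strip and its bounding rows contain at most $3k$ contracted vertices, and removing these leaves disjoint grids of side less than $k$. Hence the treewidth is still $O(k)$. Choose $m=\Theta(\log\nu)$ with a small enough constant. The DAG then has $O(\nu^2)$ vertices and treewidth $O(\nu/\log\nu)$.

\begin{theorem}\label{thm:lower}
Assuming ETH, \UP\ cannot be solved in any of the following running times.
\begin{enumerate}
\item[(1)] $2^{o(\min\{w(\sigma)\log\sigma,\sqrt\sigma\})}n^{O(1)}$ on DAGs with $\beta\le\tw\le w(\sigma)$ and $n\le2\sigma$. Here $w$ is any fixed nondecreasing unbounded function, computable in time $\sigma^{O(1)}$, with $w(2\sigma)=O(w(\sigma))$.
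\item[(2)] $2^{o(\td^2)}n^{O(1)}$.
\item[(3)] $f(\gamma)\,n^{o(\sqrt\gamma)}$, for any function $f$, where the sources lie on $\gamma$ faces of a planar embedding.
\end{enumerate}
Unconditionally, the problem is NP-hard for DAGs in which every face of every planar embedding has $O(1)$ edges.
\end{theorem}
\begin{proof}
(1) Put $L(\sigma)=\min\{w(\sigma)\log\sigma,\sqrt\sigma\}$, and let $c$ be a large constant. Given a formula, let $\sigma$ be the least power of two with $L(\sigma)\ge c\nu$. Then $L(\sigma)=O(\nu)$, and $\log\sigma=o(\nu)$ since $w$ is unbounded.

If $\sigma\ge\nu^3$, use Layout A with $m=\Theta(\log\sigma)$ and a small enough constant. Otherwise use Layout B, noting that $\sigma\ge c^2\nu^2$. In both cases the DAG has at most $\sigma$ vertices and treewidth $O(\nu/\log\sigma)$, which is at most $w(\sigma)$ for large $c$. Add isolated vertices until there are exactly $\sigma$ sources. The assumed algorithm decides the formula in time $2^{o(\nu)}$.

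(2) Layout A with $m=\Theta(\sqrt\nu)$ gives $n=2^{O(\sqrt\nu)}$ and $\td=O(\sqrt\nu)$.

(3) Layout A with a large constant $k$ gives $\gamma=O(k^2)$ and $n=k^22^{O(\nu/k)}$. The assumed algorithm decides the formula in time $O(2^{\delta_k\nu})$, where $\delta_k\to0$ as $k$ grows.

The last statement follows from Layout A with $m=1$.
\end{proof}

\section{Concluding Remarks}

A hard instance of \UP\ needs many pockets arranged in a two-dimensional pattern. Under ETH, Theorems~\ref{thm:main} and~\ref{thm:lower} determine the cost of such a pattern up to a constant factor in the exponent. We have not improved the factor $n^2\log^3n$ of~\cite{CDF}, in which one factor $n$ comes from trying every edge as the root of the SPQR-tree.

Section~\ref{sec:solve} applies to any planar circulation problem with list constraints at nodes of bounded degree. Rectilinear planarity has a similar flow structure, and it would be interesting to find the counterpart of a pocket for that problem.

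\begin{thebibliography}{99}\small
\bibitem{ADGM} L. Aleksandrov, H. Djidjev, H. Guo, A. Maheshwari. Partitioning planar graphs with costs and weights. \emph{ACM J. Exp. Algorithmics} 11, 2007.
\bibitem{BDLM} P. Bertolazzi, G. Di Battista, G. Liotta, C. Mannino. Upward drawings of triconnected digraphs. \emph{Algorithmica} 12, 1994.
\bibitem{BDMT} P. Bertolazzi, G. Di Battista, C. Mannino, R. Tamassia. Optimal upward planarity testing of single-source digraphs. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{BKM} G. Borradaile, P. N. Klein, S. Mozes, Y. Nussbaum, C. Wulff-Nilsen. Multiple-source multiple-sink maximum flow in directed planar graphs in near-linear time. \emph{SIAM J. Comput.} 46, 2017.
\bibitem{BT} V. Bouchitt\'e, I. Todinca. Treewidth and minimum fill-in: grouping the minimal separators. \emph{SIAM J. Comput.} 31, 2001.
\bibitem{CDF} S. Chaplick, E. Di Giacomo, F. Frati, R. Ganian, C. N. Raftopoulou, K. Simonov. Parameterized algorithms for upward planarity. \emph{SoCG} 2022. arXiv:2203.05364.
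\bibitem{CDF2} S. Chaplick, E. Di Giacomo, F. Frati, R. Ganian, C. N. Raftopoulou, K. Simonov. Testing upward planarity of partial 2-trees. \emph{GD} 2022. arXiv:2208.12548.
\bibitem{DHK} E. D. Demaine, M. Hajiaghayi, K. Kawarabayashi. Algorithmic graph minor theory: improved grid minor bounds and Wagner's contraction. \emph{Algorithmica} 54, 2009.
\bibitem{DT} G. Di Battista, R. Tamassia. On-line planarity testing. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{DGL} W. Didimo, F. Giordano, G. Liotta. Upward spirality and upward planarity testing. \emph{SIAM J. Discrete Math.} 23, 2009.
\bibitem{Dji} H. Djidjev. Partitioning planar graphs with vertex costs: algorithms and applications. \emph{Algorithmica} 28, 2000.
\bibitem{Epp} D. Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica} 27, 2000.
\bibitem{GT} A. Garg, R. Tamassia. On the computational complexity of upward and rectilinear planarity testing. \emph{SIAM J. Comput.} 31, 2001.
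\bibitem{GPW} M. Gorsky, E. Protopapas, S. Wiederrecht. Quickly excluding an annotated planar graph. arXiv:2602.06516, 2026.
\bibitem{HL} M. D. Hutton, A. Lubiw. Upward planar drawing of single-source acyclic digraphs. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{JW} B. Jackson, N. C. Wormald. Longest cycles in 3-connected planar graphs. \emph{J. Combin. Theory Ser. B} 54, 1992.
\bibitem{JKK} B. M. P. Jansen, L. Khazaliya, P. Kindermann, G. Liotta, F. Montecchiani, K. Simonov. Upward and orthogonal planarity are W[1]-hard parameterized by treewidth. \emph{GD} 2023. arXiv:2309.01264.
\bibitem{MP} D. Marx, M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. \emph{ACM Trans. Algorithms} 18, 2022.
\bibitem{Maz} F. Mazoit. Tree-width of hypergraphs and surface duality. \emph{J. Combin. Theory Ser. B} 102, 2012.
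\bibitem{MN} G. L. Miller, J. Naor. Flow in planar graphs with multiple sources and sinks. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{Pap} A. Papakostas. Upward planarity testing of outerplanar dags. \emph{GD} 1994.
\bibitem{PTW} E. Protopapas, D. M. Thilikos, S. Wiederrecht. Colorful minors. arXiv:2507.10467, 2025.
\bibitem{RST} N. Robertson, P. D. Seymour, R. Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62, 1994.
\bibitem{ST} P. D. Seymour, R. Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58, 1993.
\end{thebibliography}

\end{document}
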